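\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sx}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\one}{\mathbf 1}

\title{Optimal approximation of max-stable distributions\\ by max-linear models on directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

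\begin{document}
\maketitle

\begin{abstract}
Recursive max-linear models with hidden nodes can approximate every max-stable distribution. We determine how large their graph has to be. For $d$ observed variables, $N$ nodes reproduce the probability of at least one exceedance, at all thresholds simultaneously, with relative error $O(N^{-d/(d-1)})$. This is faster than $1/N$ in every dimension, and it is the exact order if and only if the spectral measure is not singular. We also show that the $d$-variate extreme value copulas have metric entropy of exact order $\eps^{-(d-1)/d}$. No model class of the same complexity therefore has a better worst-case rate. When $d$ grows and $\eps$ is at least an inverse power of $d$, the worst-case number of nodes has exact order $d/\eps^2$. The number of weights is then $d^2/\eps^2$ up to a logarithm, and additional layers of hidden nodes do not reduce it.
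\end{abstract}

\section{Introduction}\label{s1}

Graphical models for extremes describe how a large shock spreads through a system. Gissibl and Kl\"uppelberg \cite{GK} proposed for this purpose the \emph{recursive max-linear model} on a directed acyclic graph (DAG) $\mathcal D=(V,E)$,
\begin{equation}\label{sem}
X_i=\bigvee_{k\in\pa(i)}c_{ki}X_k\vee c_{ii}Z_i,\qquad i\in V,
\end{equation}
with positive weights and independent noise variables $Z_i$. They showed that
\begin{equation}\label{ml}
X_i=\bigvee_{j\in V}b_{ji}Z_j,
\end{equation}
where $b_{ji}$ is $c_{jj}$ times the largest product of edge weights along a path from $j$ to $i$, and $b_{ji}=0$ if there is no such path. They also found the smallest DAG on $V$ which represents $X$. Later work has treated conditional independence \cite{AKLT}, identifiability and estimation \cite{GKL}, hidden nodes \cite{AS,KDK}, and the estimation of factor models for tail dependence \cite{BB}.

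The use of this theory depends on how much extremal dependence such models can express. Extreme value theory allows any max-stable law as a limit, and the laws \eqref{ml} are very special. The usual answer is that they are dense among the max-stable laws \cite{FMN}; see for instance the motivation in \cite{KDK,Tran}. Density, however, says nothing about the size of the graph. We solve the corresponding minimal representation problem: \emph{how small can a max-linear model be, if it has to represent arbitrary extremal dependence to a given accuracy?}

Let $d\ge2$, and let $\Sx$ be the unit simplex in $\R_+^d$. For a finite measure $H$ on $\Sx$ put
\begin{equation}\label{stdf}
\ell_H(x)=\int_{\Sx}\bigvee_{i=1}^d w_ix_i\,H(dw),\qquad x\in\R_+^d.
\end{equation}
A vector $Y$ is max-stable with standard Fr\'echet margins if and only if $P(Y_i\le1/x_i,\ i\le d)=e^{-\ell_H(x)}$ for a \emph{spectral measure} $H$, that is, one with $\int w_i\,H(dw)=1$ for all $i$; see \cite[Chapter~6]{dHF}. We write $\cL_d$ for the set of these \emph{stable tail dependence functions}. For $\ell\in\cL_d$ define
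\[
r(\ell',\ell)=\sup_{x\ne0}\Big|\frac{\ell'(x)}{\ell(x)}-1\Big|,\qquad
e_N(\ell)=\min\{r(\ell_{H'},\ell):\ \ell_{H'}\in\cL_d,\ H'\text{ has at most $N$ atoms}\}.
\]
Here $H'$ is purely atomic, and the minimum is attained by compactness. Up to a shift of $N$ by $d$, the number $e_N(\ell)$ is the smallest error possible for a model \eqref{sem} with $N$ nodes, $d$ of them observed. Let $N(d,\eps)$ be the least $N$ with $e_N(\ell)\le\eps$ for all $\ell\in\cL_d$.

Our main result, Theorem~\ref{main}, is that for fixed $d$
\begin{equation}\label{rate}
\sup_{\ell\in\cL_d}e_N(\ell)\asymp N^{-d/(d-1)} .
\end{equation}
The same order holds for each individual law whose spectral measure has a non-zero absolutely continuous part. For all other laws the error is of smaller order. Thus the number of nodes grows more slowly than $1/\eps$ in every dimension.

One may ask whether another family, such as polynomials, smooth mixtures or neural networks, could do better. Theorem~\ref{entropy} shows that $\cL_d$ has metric entropy of order $\eps^{-(d-1)/d}$, and that every class which approximates $\cL_d$ within $\eps$ has pseudo-dimension at least of this order. In this sense max-linear models are optimal among all models for multivariate extremes.

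The constant in \eqref{rate} grows with $d$, and for large $d$ a different law applies. For each $a>0$,
\begin{equation}\label{high}
N(d,\eps)\asymp d/\eps^2\qquad\text{for large $d$ and } d^{-a}\le\eps\le c_a;
\end{equation}
see Corollary~\ref{phases}. The lower bound holds for arbitrary coefficients and arbitrary DAGs.

For $d=2$, \eqref{rate} is the classical rate for polygonal approximation of a convex curve. For $d\ge3$, discretizing $H$ on a grid gives $N^{-1/(d-1)}$ \cite{FMN,GS}, and random sampling gives $N^{-1/2}$. Discrepancy bounds for arbitrary measures \cite{AD}, integrated over orthants, give $N^{-1}$ times a power of $\log N$. This is the best bound we can deduce from earlier work, and we know of no earlier matching lower bound. Geometrically, $\ell$ is the support function of a max-zonoid \cite{Mol}. For ordinary zonoids the analogous rate is $N^{-1/2-3/(2(d-1))}$ \cite{BLM,Mat,Sie}, which is slower than \eqref{rate} for $d\ge3$. The entropy may be compared with $\eps^{-(d-1)/2}$ for convex bodies \cite{Bro}, and with $\eps^{-1}$ times logarithmic factors for distribution functions \cite{BGL}. Our proofs distribute a budget over anisotropic dyadic scales, as is customary in hyperbolic cross approximation \cite{DTU}.

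The lower bound in \eqref{high} builds on the idea behind lower bounds for sketching graph cuts \cite{And,CKST}. The upper bound follows up to logarithmic factors from \cite{JLLS}. The volume argument by which we remove these factors is not ours. We recall it from a preprint of Reis and Rothvoss on zonotopes \cite{RR}, and we believe that its extension to sums of seminorms has also been announced. We give a full proof, but claim no priority for this half of \eqref{high}.

The paper proceeds as follows. Section~\ref{s2} relates DAGs to atomic spectral measures. Section~\ref{s3} develops a multiscale expansion of the integrand in \eqref{stdf}. It is used in Section~\ref{s4} to find the number of nodes in fixed dimension, and in Section~\ref{s5} to compare with other model classes. Section~\ref{s6} treats high dimension. Three auxiliary facts are proved in the appendix.

\smallskip
Throughout, $p=d-1$, $[d]=\{1,\dots,d\}$, $\N=\{1,2,\dots\}$, and $\|f\|=\sup_{x\in[0,1]^d}|f(x)|$. We write $\vee$ and $\wedge$ for maximum and minimum, and $\one$ for an indicator or a vector of ones. The letters $c$ and $C$ denote positive constants which may change from line to line. They are absolute unless a dependence is stated.

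\section{Max-linear networks and spectral measures}\label{s2}

We begin with an example to which we return later.

\begin{example}[The logistic model]\label{ex}
Let $d=3$ and $\ell(x)=(x_1^2+x_2^2+x_3^2)^{1/2}$. The spectral measure has a positive density, so no finite model \eqref{ml} represents $\ell$ exactly. Moving its mass to a grid of mesh $\eps$ guarantees an error $O(\eps)$ with about $\eps^{-2}$ atoms. We will see that far fewer are needed.
\end{example}

By a \emph{network} we mean a model \eqref{sem} with $[d]\subseteq V$ and standard Fr\'echet noise, in which $X_1,\dots,X_d$ are standard Fr\'echet. These variables are observed and all others are hidden. By \eqref{ml}, the observed vector is max-stable with stable tail dependence function
\begin{equation}\label{ellB}
\ell_B(x)=\sum_{j\in V}\bigvee_{i=1}^db_{ji}x_i .
\end{equation}

\begin{lemma}\label{network}
The spectral measure of a network with $N$ nodes has at most $N$ atoms. Conversely, if the spectral measure of $\ell'\in\cL_d$ has $N$ atoms, then $\ell'$ is a limit, with respect to $r$, of networks with $N+d$ nodes and at most $dN$ edges.
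\end{lemma}

\begin{proof}
A non-zero row $b_j=(b_{ji})_{i\le d}$ in \eqref{ellB} corresponds to an atom of mass $\|b_j\|_1$ at $b_j/\|b_j\|_1$. Conversely, write $\ell'$ in the form \eqref{ellB} with $N$ rows, and let $0<\eta<1$. Take a hidden node $j$ with $c_{jj}=1$ for each row, an edge $j\to i$ of weight $(1-\eta)b_{ji}$ whenever $b_{ji}>0$, and $c_{ii}=\eta$ for $i\le d$. This network has the function $(1-\eta)\ell'(x)+\eta\sum_ix_i$, whose relative distance from $\ell'$ is at most $\eta d$.
\end{proof}

\begin{remark}\label{norms}
Every $\ell\in\cL_d$ is homogeneous and satisfies $\bigvee_i x_i\le\ell(x)\le d\bigvee_i x_i$. This has the following consequences for $\ell,\ell'\in\cL_d$.
\begin{enumerate}
\item[(i)] We have $\|\ell'-\ell\|/d\le r(\ell',\ell)\le\|\ell'-\ell\|$.
\item[(ii)] The uniform distance between the two distribution functions, or between their copulas, lies between $e^{-d}\|\ell'-\ell\|$ and $\|\ell'-\ell\|$.
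\item[(iii)] If $r(\ell',\ell)\le\eps<1$, then concavity of $t\mapsto 1-e^{-t}$ shows that $1-e^{-\ell'(x)}$ is within a factor $1\pm\eps$ of $1-e^{-\ell(x)}$. These are the probabilities that some component $i$ exceeds $1/x_i$. The bound holds however small they are.
\end{enumerate}
\end{remark}

Our lower bounds in fixed dimension rest on the following identity. For $a\in\R_+^d$, $s>1$ and $T\subseteq[d]$, let $a^T$ be obtained from $a$ by multiplying the coordinates in $T$ by $s$.

\begin{lemma}\label{tent}
We have $\displaystyle\sum_{T\subseteq[d]}(-1)^{|T|+1}\bigvee_ia^T_i=\Big(s\bigwedge_ia_i-\bigvee_ia_i\Big)_+$.
\end{lemma}

\begin{proof}
Insert $\bigvee_ia_i^T=\int_0^\infty(1-\prod_i\one\{a_i^T\le t\})\,dt$. The left-hand side becomes $\int_0^\infty\prod_i\one\{a_i\le t<sa_i\}\,dt$.
\end{proof}

\section{A multiscale expansion}\label{s3}

We expand the function $w\mapsto\bigvee_iw_ix_i$ in non-negative functions which do not depend on $x$. A change of size $2^{-m}$ in one coordinate of $x$ produces an average of orthant indicators in only $p$ ratios of the coordinates of $w$, with amplitude $2^{-m}$. We cut these orthants into dyadic boxes.

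For $k\ge0$, let $\mathcal I_k$ consist of the half-line $[1,\infty)$ and the $2^{k+1}$ dyadic intervals of length $2^{-k}$ which partition $[-1,1)$. Then $|\mathcal I_k|\le3\cdot2^k$. If $a\in(-1,1)\cap2^{-m}\Z$, then $[a,\infty)$ is a disjoint union of intervals, at most two from each of $\mathcal I_0,\dots,\mathcal I_m$.

\begin{definition}\label{shapes}
A \emph{shape} is either the symbol $\sigma_0$ or a tuple $\sigma=(S,j,i,m,k)$, where
\[
S\subseteq[d],\quad|S|\ge2,\quad j\in\N^S,\quad i\in S,\quad m\in\N\cup\{0\},\quad k\in\{0,\dots,m\}^{S\setminus\{i\}}.
\]
With $|j|=\max_lj_l$, its \emph{level} and \emph{defect} are
\begin{equation}\label{defect}
\lambda_\sigma=m+|j|,\qquad
\rho_\sigma=p\lambda_\sigma-\sum_lk_l=p|j|+(d-|S|)m+\sum_l(m-k_l).
\end{equation}
For $w\in\Sx$ put $u_l=2^{-j_l}w_l$ and $q=\bigwedge_{l\in S}u_l$. If $q>0$, put $z=(\log_2(u_l/u_i))_{l\in S\setminus\{i\}}$.

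If $m=0$, the family $\Psi_\sigma$ consists of the single function $2^{|j|}q$. If $m\ge1$, it consists of
\[
\psi_Q(w)=2^{\lambda_\sigma-2}\,u_i\int_0^{2^{-m}}2^\theta\,\one\{z-\theta\one\in Q\}\,d\theta,
\]
where $Q$ runs through the boxes $\prod_lI_l$ with $I_l\in\mathcal I_{k_l}$, and $\psi_Q(w)=0$ if $q=0$. Finally, $\Psi_{\sigma_0}=\{w_1,\dots,w_d\}$ and $\lambda_{\sigma_0}=\rho_{\sigma_0}=0$.
\end{definition}

We fix $\tau=1/(10d)$ and $G=(160d)^{2d}$, and for real $L$ we put
\[
\omega_\sigma(L)=2^{-\tau(|\lambda_\sigma-L|+\rho_\sigma)} .
\]

\begin{proposition}\label{expansion}
\begin{enumerate}
\item[(a)] For every shape, $|\Psi_\sigma|\le3^p\,2^{p\lambda_\sigma-\rho_\sigma}$ and $\sum_{\psi\in\Psi_\sigma}\psi\le1$.
\item[(b)] For every real $L$, $\sum_\sigma\omega_\sigma(L)\le G$.
\item[(c)] For all finite measures $H,H'$ on $\Sx$,
\[
\|\ell_H-\ell_{H'}\|\le2^{d+2}\sum_\sigma2^{-\lambda_\sigma}\max_{\psi\in\Psi_\sigma}\Big|\int\psi\,d(H-H')\Big| .
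\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The bound on the cardinality follows from $|\mathcal I_k|\le3\cdot2^k$ and, for $\sigma_0$, from $d\le 3^p$. Since $q\le2^{-|j|}$, the second claim is clear for $m=0$, and it is clear for $\sigma_0$. Let $m\ge1$. The boxes of one shape are disjoint. If some $\psi_Q(w)$ is positive, then all $z_l\ge-1$, so $u_i\le2q\le2^{1-|j|}$. Hence $\sum_Q\psi_Q\le2^{\lambda_\sigma-2}\,2^{1-|j|}\,2^{1-m}=1$.

(b) A shape other than $\sigma_0$ is determined by $(S,i)$ and by at most $2d$ integers, namely the $j_l$, the differences $m-k_l$, and $\lambda_\sigma$. By \eqref{defect}, $\rho_\sigma\ge\frac12\sum_lj_l+\sum_l(m-k_l)$. Since $\sum_{t\ge0}2^{-\tau t/2}\le4/\tau$, the sum is at most $1+2d\,2^d(4/\tau)^{2d}\le(16/\tau)^{2d}=G$.

(c) By continuity it suffices to consider $x\in(0,1)^d$. We use
\[
\bigvee_{i}w_ix_i=\sum_{\emptyset\ne S\subseteq[d]}(-1)^{|S|+1}\bigwedge_{l\in S}w_lx_l .
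\]
The terms with $|S|=1$ are accounted for by $\sigma_0$. Fix $S$ with $|S|\ge2$, and write $x_l=2^{v_l-j_l}$ with $j_l\in\N$ and $v_l\in[0,1)$. The term for $S$ is then $g(v)=\bigwedge_{l\in S}2^{v_l}u_l$. Its value $g(0)=q$ is accounted for by a shape with $m=0$.

We pass from $0$ to $v$ by adding the binary digits of the $v_i$ one at a time, in the order of increasing $m$. There is at most one step for each pair $(m,i)$. It increases the $i$-th coordinate of some $v'\in[0,1)^S\cap2^{-m}\Z^S$ by $2^{-m}$. If $q>0$, the resulting increment of $g$ is
\[
(\log2)\,2^{v_i'}\,u_i\int_0^{2^{-m}}2^\theta\,\one\{z_l-\theta\ge v'_i-v'_l\text{ for all }l\in S\setminus\{i\}\}\,d\theta ,
\]
and otherwise it is zero. The orthant $\prod_l[v_i'-v_l',\infty)$ is a disjoint union of boxes, at most $2^p$ for each $k\in\{0,\dots,m\}^{S\setminus\{i\}}$. So the increment is a linear combination of at most $2^p$ functions from each family $\Psi_{(S,j,i,m,k)}$. The coefficients do not depend on $w$, and they are at most $8\cdot2^{-m-|j|}$. The partial sums of the increments converge to $g(v)-g(0)$ uniformly in $w$. Integration with respect to $H-H'$ proves (c).
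\end{proof}

\section{The number of nodes in fixed dimension}\label{s4}

We use Richter's theorem \cite{Ric}: given $N$ integrable functions on a measure space, there is a non-negative measure with at most $N$ atoms which gives each of them the same integral. The task is to choose $N$ functions whose integrals determine $\ell_H$ to high accuracy. Our choice depends on $H$. Let $M_\sigma(H)$ be the number of $\psi\in\Psi_\sigma$ with $\int\psi\,dH>0$.

\begin{lemma}\label{reduction}
Let $H$ be a probability measure on $\Sx$ and let $A>0$. Suppose that
\begin{equation}\label{Acond}
M_\sigma(H)\le A\,2^{p\lambda_\sigma-\rho_\sigma/2}
\end{equation}
for all shapes outside a finite set $\Sigma_0$, and put $M_0=\sum_{\sigma\in\Sigma_0}|\Psi_\sigma|$. Then for every real $n>0$ there is a probability measure $H'$ with at most $2Gn+d+M_0$ atoms, with the same mean as $H$, and with
\[
\|\ell_H-\ell_{H'}\|\le2^{d+3}G\,A^{1/p}\,n^{-d/p}.
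\]
\end{lemma}

\begin{proof}
Define $L$ by $A2^{pL}=n$, and put $n_\sigma=n\,\omega_\sigma(L)$. Remove from $\Sx$ the $H$-null set on which some $\psi$ with $\int\psi\,dH=0$ is positive; there are countably many such $\psi$. On the remaining set we apply Richter's theorem to the following test functions.
\begin{enumerate}
\item[(1)] We take $w_1,\dots,w_d$, which fix the mean and the total mass, and all functions in $\Psi_\sigma$ for $\sigma\in\Sigma_0$.
\item[(2)] If $\sigma\notin\Sigma_0$ and $M_\sigma(H)\le n_\sigma$, we take all $\psi\in\Psi_\sigma$ with positive integral.
\item[(3)] If $\sigma\notin\Sigma_0$ and $M_\sigma(H)>n_\sigma\ge2$, we partition $\Psi_\sigma$ into groups and take the sum over each group. A function with integral at least $1/n_\sigma$ forms its own group. The others are packed greedily into groups with total integral in $[1/n_\sigma,2/n_\sigma)$, except that one last group may have a smaller total. By Proposition~\ref{expansion}(a) there are at most $n_\sigma+1\le2n_\sigma$ groups.
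\end{enumerate}
By Proposition~\ref{expansion}(b) we have chosen at most $2Gn+d+M_0$ functions. Let $H'$ be the resulting atomic measure.

The shapes in (1) and (2) contribute nothing to the bound in Proposition~\ref{expansion}(c). For every other shape,
\begin{equation}\label{groupbound}
\max_{\psi\in\Psi_\sigma}\Big|\int\psi\,d(H-H')\Big|\le\frac2{n_\sigma}.
\end{equation}
Indeed, in case (3) the two integrals either coincide or both lie in $[0,2/n_\sigma]$, since all $\psi$ are non-negative. If $n_\sigma<2$, then \eqref{groupbound} follows from $0\le\psi\le1$.

Consider such a shape, and write $t=\lambda_\sigma-L$ and $\rho=\rho_\sigma$. From $M_\sigma(H)>n_\sigma$ and \eqref{Acond} we obtain
\[
pt+\tau|t|>(\tfrac12-\tau)\rho\ge\rho/4 .
\]
Hence $t>0$ and $\rho<4dt$, so that $2\tau(t+\rho)\le t$. It follows that
\[
2^{-\lambda_\sigma}\frac2{n_\sigma}=\frac{2^{1-L}}n\,2^{-t+\tau(t+\rho)}\le\frac{2^{1-L}}n\,\omega_\sigma(L).
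\]
We sum over $\sigma$ and use $2^{-L}=(A/n)^{1/p}$.
\end{proof}

We can now determine the rate. Singularity refers to the $p$-dimensional Lebesgue measure on $\Sx$.

\begin{theorem}\label{main}
Let $\ell\in\cL_d$ have spectral measure $H$.
\begin{enumerate}
\item[(a)] For all $N\ge1$ we have $e_N(\ell)\le d^{Cd}N^{-d/(d-1)}$, with an absolute constant $C$.
\item[(b)] If $H$ is not singular, there is $c(\ell)>0$ such that $e_N(\ell)\ge c(\ell)N^{-d/(d-1)}$ for all $N\ge1$.
\item[(c)] If $H$ is singular, then $e_N(\ell)=o(N^{-d/(d-1)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The function $\bigvee_ix_i$ shows that $e_1(\ell)\le1$, which settles $N<2d$. Let $N\ge2d$. By Proposition~\ref{expansion}(a), the probability measure $H/d$ satisfies \eqref{Acond} with $A=3^p$ and $\Sigma_0=\emptyset$. Apply Lemma~\ref{reduction} with $n=N/(4G)$, and multiply $H'$ by $d$. We obtain a spectral measure with at most $N$ atoms. By Remark~\ref{norms}(i) its error is at most $3d\,2^{d+3}G(4G)^{d/p}N^{-d/p}$.

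\smallskip
(b) Constants in this part depend on $H$ and $d$. Parametrize the open simplex by $y(w)=(\log(w_i/w_d))_{i\le p}\in\R^p$. There is a bounded Borel set $\Gamma\subset\R^p$ of positive volume on which the image of $H$ dominates a positive multiple of Lebesgue measure. Partition $\R^p$ into cubes of side $h\le1$. At most $Ch^{-p}$ of them meet $\Gamma$. Therefore at least $ch^{-p}$ of them meet $\Gamma$ in volume at least $ch^p$. We call these cubes \emph{heavy}.

For a heavy cube with centre $y^0$, put $x=(e^{-y^0_1},\dots,e^{-y^0_p},1)$ and $s=e^{2h}$. By Lemma~\ref{tent}, every finite measure $\mu$ on $\Sx$ satisfies
\begin{equation}\label{difference}
\sum_{T\subseteq[d]}(-1)^{|T|+1}\ell_\mu(x^T)=\int\Big(s\bigwedge_iw_ix_i-\bigvee_iw_ix_i\Big)_+\mu(dw).
\end{equation}
If $y(w)$ lies in the cube, the integrand is at least $w_d(e^{3h/2}-e^{h/2})\ge ch$. So for $\mu=H$ the value of \eqref{difference} is at least $ch^{p+1}=ch^d$.

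On the other hand, the integrand vanishes unless $w$ is in the open simplex and $\|y(w)-y^0\|_\infty<2h$. A given $w$ satisfies this for at most $4^p$ cubes. Choose $h=c'N^{-1/p}$, with $c'$ so small that there are more than $4^pN$ heavy cubes. If $H'$ has at most $N$ atoms, then \eqref{difference} vanishes for $\mu=H'$ and some heavy cube. The points $x^T$ lie in a bounded set, so homogeneity gives $\|\ell_H-\ell_{H'}\|\ge ch^d$. Now use Remark~\ref{norms}(i).

\smallskip
(c) Let $\eta,A>0$, and choose a compact Lebesgue null set $K\subset\Sx$ with $H(\Sx\setminus K)\le\eta$. We claim that the restriction of $H$ to $K$ satisfies \eqref{Acond} for all but finitely many shapes.

Choose $\rho_0$ with $3^p2^{-\rho_0/2}\le A$. Then \eqref{Acond} holds whenever $\rho_\sigma\ge\rho_0$. By \eqref{defect}, only finitely many shapes have $\rho_\sigma<\rho_0$ and $S\ne[d]$. The remaining ones form finitely many sequences, in each of which $S=[d]$, the data $j$, $i$ and $m-k_l$ are fixed, and $m\to\infty$.

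Consider one such sequence. Only $O(2^{(p-1)m})$ boxes have an unbounded side. The map $w\mapsto z$ is a diffeomorphism from the open simplex onto $\R^p$. Hence the points of $[-1,2]^p$ which come from $K$ form a compact null set $K'$. A bounded box $Q$ for which $\psi_Q$ does not vanish on $K$ lies in an $O(2^{-m})$-neighbourhood of $K'$, and the volume of this neighbourhood tends to zero. The boxes are disjoint and have volume at least $2^{-pm}$. So there are $o(2^{pm})$ such boxes, and the claim follows.

Apply Lemma~\ref{reduction} to the normalized restrictions of $H$ to $K$ and to $\Sx\setminus K$, with at most $N/2$ atoms each. For the second one use $3^p$ in place of $A$, and omit a restriction if it is zero. Means are preserved, so the rescaled approximations add up to a spectral measure. We obtain
\[
\limsup_{N\to\infty}N^{d/p}e_N(\ell)\le C_d\,(A^{1/p}+\eta),
\]
with $C_d$ depending only on $d$. Let $A$ and $\eta$ tend to zero.
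\end{proof}

\begin{remark}
(i) Further test functions may be added in Lemma~\ref{reduction} at the cost of one atom each. For example, $\binom d2$ more atoms reproduce all tail dependence coefficients $\int w_i\wedge w_k\,dH$ exactly.

(ii) If $H$ has finitely many atoms, the construction only requires linear algebra once the test functions have been evaluated. One takes a vertex of the polytope of non-negative weights on these atoms which satisfy the constraints.
\end{remark}

\begin{example}[Continuation of Example~\ref{ex}]
For the trivariate logistic model, $e_N(\ell)\asymp N^{-3/2}$. By Lemma~\ref{network}, the smallest network with error $\eps$ has a number of nodes of order $\eps^{-2/3}$, and a DAG with a single hidden layer attains this order.
\end{example}

The theorem also settles how many nodes a fitted model needs. In the next result $n$ is the effective sample size. For estimators with values in $\cL_d$ see \cite{GS}.

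\begin{corollary}
Let $\hat\ell_n$ be an estimator with values in $\cL_d$ such that $\sqrt n(\hat\ell_n-\ell)$ converges weakly in $C([0,1]^d)$.
\begin{enumerate}
\item[(a)] If $N_n/n^{(d-1)/(2d)}\to\infty$, there is a max-linear estimator with at most $N_n$ atoms which has the same limit distribution.
\item[(b)] If $N_n/n^{(d-1)/(2d)}\to0$ and the spectral measure of $\ell$ is not singular, then no estimator in $\cL_d$ with at most $N_n$ atoms is $\sqrt n$-consistent for $\|\cdot\|$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), enumerate a countable dense set of functions in $\cL_d$ with at most $N_n$ atoms. Take the first one whose relative distance from $\hat\ell_n$ is less than twice the bound in Theorem~\ref{main}(a). It differs from $\hat\ell_n$ by $o(n^{-1/2})$. Part (b) follows from Theorem~\ref{main}(b).
\end{proof}

\section{Comparison with arbitrary model classes}\label{s5}

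A max-linear model with $N$ atoms has at most $dN$ parameters. We show that the rate \eqref{rate} reflects the size of $\cL_d$ itself.

Let $\mathcal N(\eps)$ be the least number of $\|\cdot\|$-balls of radius $\eps$ which cover $\cL_d$. The \emph{pseudo-dimension} of a class $\mathcal F$ of functions is the largest number of points $x_y$ for which there are thresholds $t_y$ such that every pattern $(\one\{f(x_y)>t_y\})_y$ is realized by some $f\in\mathcal F$. For a linear space it equals the dimension.

\begin{theorem}\label{entropy}
Fix $d\ge2$. There are $c_d,C_d>0$ such that the following holds for all sufficiently small $\eps$.
\begin{enumerate}
\item[(a)] We have $c_d\,\eps^{-(d-1)/d}\le\log\mathcal N(\eps)\le C_d\,\eps^{-(d-1)/d}$.
\item[(b)] If every $\ell\in\cL_d$ is within $\|\cdot\|$-distance $\eps$ of some member of a class $\mathcal F$, then $\mathcal F$ has pseudo-dimension at least $c_d\,\eps^{-(d-1)/d}$.
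\end{enumerate}
\end{theorem}

\begin{proof}
We first prove the lower bounds. Let $n\in\N$ and $s=e^{1/n}$. For $y\in\{0,1/n,\dots,(n-1)/n\}^p$ put
\[
a_y=(e^{y_1},\dots,e^{y_p},1),\qquad x_y=(e^{-y_1},\dots,e^{-y_p},1).
\]
Let $\ell_y^1(x)$ be the sum of $\bigvee_i(a_y^T)_ix_i$ over all $T$ of odd size, and let $\ell_y^0(x)$ be the sum over all $T$ of even size. Both functions have the value $2^{d-2}(1+s)a_{y,i}\le2^{d+2}$ at the $i$-th unit vector. So there are $\beta_i\ge0$ such that
\[
\ell_\xi(x)=2^{-d-2}n^{-p}\sum_y\ell_y^{\xi_y}(x)+\sum_i\beta_ix_i
\]
belongs to $\cL_d$ for every choice of bits $\xi=(\xi_y)$.

By Lemma~\ref{tent}, $\ell_y^1-\ell_y^0$ equals $s-1\ge1/n$ at $x_y$, and it vanishes at $x_{y'}$ for $y'\ne y$. Thus $\ell_\xi(x_y)$ depends only on $\xi_y$, and its two possible values differ by at least $2^{-d-2}n^{-d}$. Take the largest $n$ with $2^{-d-3}n^{-d}>\eps$. A class which approximates all $\ell_\xi$ within $\eps$ has at least $2^{n^p}$ members. It also realizes all patterns on the $n^p$ points $x_y$, with the midpoints as thresholds. This proves (b) and the lower bound in (a).

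For the upper bound, let $L>0$ and $n=2^{pL}$. Write $t=\lambda_\sigma-L$ and $\rho=\rho_\sigma$, and put $n_\sigma=n2^{-t}/\omega_\sigma(L)$. Encode a probability measure $H$ by the integers $\lfloor n_\sigma\int\psi\,dH\rfloor$, for all $\sigma$ and all $\psi\in\Psi_\sigma$. If $H$ and $H'$ have the same code, Proposition~\ref{expansion} gives
\[
\|\ell_H-\ell_{H'}\|\le2^{d+2}\sum_\sigma\frac{2^{-\lambda_\sigma}}{n_\sigma}\le2^{d+2}G\,n^{-d/p}.
\]

We count the codes. For one shape there are $M=|\Psi_\sigma|$ non-negative integers with sum at most $K=\lfloor n_\sigma\rfloor$. This leaves $\binom{M+K}M$ possibilities. For $K\ge1$ and $0<\beta<1$,
\[
\log\binom{M+K}M\le M\log\Big(1+\frac KM\Big)+K\log\Big(1+\frac MK\Big)\le\frac{M^\beta n_\sigma^{1-\beta}}{\beta(1-\beta)},
\]
because $\log(1+u)\le u^\gamma/\gamma$ for $0<\gamma\le1$. The final bound is trivial for $K=0$. Since $M\le3^pn2^{pt-\rho}$,
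\[
M^\beta n_\sigma^{1-\beta}\le3^p\,n\,2^{(\beta d-1)t-\beta\rho+\tau(|t|+\rho)}.
\]
Choose $\beta=1/(2d)$ if $t\ge0$, and $\beta=3/4$ if $t<0$. In both cases the right-hand side is at most $3^pn\,\omega_\sigma(L)$. By Proposition~\ref{expansion}(b) there are at most $e^{C_dn}$ codes in total. Every spectral measure is $d$ times a probability measure, so $\cL_d$ splits into $e^{C_dn}$ sets of diameter at most $C_dn^{-d/p}$.
\end{proof}

By Remark~\ref{norms}(ii), part (a) also gives the metric entropy of the $d$-variate extreme value copulas in the uniform norm.

\section{The size of the graph in high dimension}\label{s6}

We now let $d$ grow. Besides the number of nodes we consider the number $|V|+|E|$ of weights in \eqref{sem}, which could conceivably be reduced by several layers of hidden nodes.

\begin{theorem}\label{lower}
There is an absolute constant $c\in(0,1)$ such that the following holds whenever $\kappa\in\N$ and $(\kappa/d)^{\kappa/2}\le\eps\le c^\kappa$.
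\begin{enumerate}
\item[(a)] A class of functions which approximates every $\ell\in\cL_d$ with relative error at most $\eps$ has at least $\exp(c^\kappa d^2/\eps^2)$ members.
\item[(b)] We have $N(d,\eps)\ge c^\kappa d/\eps^2$.
\item[(c)] For some $\ell\in\cL_d$, every network with relative error at most $\eps$ satisfies
\[
|V|+|E|\ge\frac{c^\kappa d^2}{\eps^2\log(d/\eps)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $n=\lfloor d/(\kappa+2)\rfloor$. The hypothesis implies $\kappa/d\le c^2$, so for small $c$ we have $n\ge35$ and $n\ge d/(6\kappa)$. Let $D$ be the largest even integer with $D\le36^{-\kappa}(64\eps)^{-2}$. For small $c$ we have $2\le D\le n^\kappa$ and $D\ge\frac12\,36^{-\kappa}(64\eps)^{-2}$. Put
\[
\theta=6^{-\kappa}/(8\sqrt D),\qquad\text{so that }\eps\le\theta/8 .
\]
We first construct a large family of well separated functions.

Choose disjoint sets $A_0,\dots,A_\kappa,P\subseteq[d]$ of size $n$. Choose $\mathcal T\subseteq A_1\times\dots\times A_\kappa$ of size $D$, and let $\Omega=A_0\times\mathcal T$. A Hamming ball of radius $|\Omega|/4$ contains at most $2^{|\Omega|}e^{-|\Omega|/8}$ subsets of $\Omega$. A greedy choice therefore gives a family $\mathcal C$ of subsets of size $|\Omega|/2$, at mutual distance at least $|\Omega|/4$, with
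\[
|\mathcal C|\ge e^{|\Omega|/8}/(|\Omega|+1)\ge e^{nD/16}.
\]
Let $(B_a)_{a\in P}\in\mathcal C^P$. Associate with $e\in\Omega$ the set $J_e\subseteq[d]$ which consists of the $\kappa+1$ entries of $e$ and of all $a\in P$ with $e\in B_a$. For $S\subseteq[d]$, let $f(S)$ be the fraction of $e\in\Omega$ with $J_e\cap S\ne\emptyset$. The numbers $m_l=f(\{l\})$ do not depend on the choice of $(B_a)$. The function
\[
\ell(x)=\frac1{|\Omega|}\sum_{e\in\Omega}\bigvee_{l\in J_e}\frac{x_l}{m_l}+\sum_{l:\,m_l=0}x_l
\]
belongs to $\cL_d$. At the point $x_S=(m_l\one\{l\in S\})_l\in[0,1]^d$ it has the value $f(S)\le1$.

We claim that two different choices $(B_a)$ and $(B_a')$ satisfy
\begin{equation}\label{separated}
\max_S|f(S)-f'(S)|\ge\theta .
\end{equation}
Take $a$ with $B_a\ne B_a'$, and let $M=\one_{B_a}-\one_{B_a'}$. Let $U\subseteq A_0\cup\dots\cup A_\kappa$, and let $S$ consist of $a$ and the complement of $U$ in this union. Then
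\[
|\Omega|\,(f(S)-f'(S))=\sum_{i\in U\cap A_0}R_i,\qquad R_i=\sum_{t\in\mathcal T}M_{i,t}\prod_{r=1}^\kappa\one\{t_r\in U\}.
\]
Put each element of $A_1\cup\dots\cup A_\kappa$ into $U$ independently with probability $1/2$. Then $R_i$ is a polynomial of degree at most $\kappa$ in independent signs, and its coefficients of degree $\kappa$ are $2^{-\kappa}M_{i,t}$. Such polynomials satisfy $E|R_i|\ge e^{-\kappa}(ER_i^2)^{1/2}$ \cite[Theorem~9.22]{OD}. If $s_i\le D$ is the number of non-zero entries $M_{i,t}$, we get $E|R_i|\ge6^{-\kappa}\sqrt{s_i}\ge6^{-\kappa}s_i/\sqrt D$. Since $\sum_is_i\ge|\Omega|/4$, some outcome has $\sum_i|R_i|\ge2\theta|\Omega|$. Let $U\cap A_0$ consist of the $i$ with $R_i>0$ or of those with $R_i<0$, whichever gives the larger absolute sum. This proves \eqref{separated}.

\smallskip
(a) The family has at least $\exp(n^2D/16)\ge\exp(c^\kappa d^2/\eps^2)$ members. By \eqref{separated}, no function approximates two of them with relative error at most $\eps$.

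\smallskip
(b) Suppose that every member has an approximation $\ell_B$ with $N$ rows and relative error at most $\eps$. Put $g(S)=\ell_B(x_S)$ and $C_{j,t}=\{l:b_{jl}m_l>t\}$. Then $|g-f|\le\theta/8$, $g([d])\le2$, and
\[
g(S)=\sum_{j=1}^N\int_0^\infty\one\{C_{j,t}\cap S\ne\emptyset\}\,dt .
\]
So $g(S)/2$ is the probability that $S$ meets a random set, possibly empty, which is drawn from $N$ chains of nested sets. Draw $R=48d/\theta^2$ independent copies; this number is an integer. By Hoeffding's inequality and a union bound over $S$, in some sample all $2^d$ empirical frequencies are within $\theta/8$ of $g(S)/2$. Twice these frequencies are within $3\theta/8$ of $f$. By \eqref{separated}, the sample determines the member of the family.

We count the possible samples, ignoring order. If $r_j$ sets come from chain $j$, they are determined by stating for each $l\in[d]$ how many of them contain $l$. There are at most $(e(1+R/N))^N$ choices of $(r_j)$, and $\prod_j(r_j+1)\le(1+R/N)^N$. If $N\le R$, the inequality $\log(1+u)\le\sqrt u$ now gives
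\[
n^2D/16\le N+(d+1)N\log(1+R/N)\le2d\sqrt{NR}.
\]
Since $R=3072\cdot36^\kappa dD$, this implies $N\ge c^\kappa dD$. The same bound is clear if $N>R$. Inserting the value of $D$ proves (b).

\smallskip
(c) Suppose that every member is approximated by a network with $|V|+|E|\le v$. Rescale the hidden variables so that they too are standard Fr\'echet. By \eqref{sem}, all weights are then at most $1$. Round them down to multiples of $\theta/(8v^2)$. Each $b_{ji}$ is a maximum of products of at most $v$ weights, so it changes by at most $\theta/(8v)$. Hence $\ell_B$ changes by at most $\theta/8$ on $[0,1]^d$. By \eqref{separated}, the rounded network still determines the member. There are at most $(v/\theta)^{Cv}$ rounded networks, so $Cv\log(v/\theta)\ge n^2D/16$. Either $v\ge d^2/\eps^2$ or $\log(v/\theta)\le3\log(d/\eps)$, and in both cases (c) follows.
\end{proof}

We turn to the matching upper bound, whose origin was discussed in Section~\ref{s1}.

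\begin{theorem}\label{upper}
There is an absolute constant $C$ such that $N(d,\eps)\le Cd/\eps^2$ for all $d\ge2$ and $0<\eps<1$.
\end{theorem}

\begin{proof}
Let $h_j(x)=\bigvee_ib_{ji}|x_i|$ for $j\le m$, and suppose that $h=\sum_jh_j$ is a norm on $\R^d$ and that $m\ge512d$. Put $\delta=\sqrt{d/m}$. We show that there are $u_j\ge0$, at least $3m/64$ of them zero, with
\begin{equation}\label{step}
\Big|\sum_ju_jh_j-h\Big|\le100\,\delta h .
\end{equation}

For a linear combination $g$ of the $h_j$, let $W(g)=\{y:\langle x,y\rangle\le g(x)\text{ for all }x\}$. This is a symmetric polytope, possibly empty. If it is not empty, it contains $0$, and then $g\ge0$. Let $F$ run through the facets of $W(h)$, with areas $|F|$ and outer unit normals $n_F$, and put
\[
\pi_j=\frac{\sum_F|F|\,h_j(n_F)}{d\,\vol W(h)} .
\]
Then $\sum_j\pi_j=1$, so $J=\{j:\pi_j\le2/m\}$ has at least $m/2$ elements. Let $\gamma$ be the standard Gaussian measure on $\R^J$. For $t\in[0,1]^J$ and $s\in\R^J$ define
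\[
g_{t,s}=h+\delta^{-1}\sum_{j\in J}t_js_jh_j,\qquad K_t=\{s:g_{t,s}\ge0\},\qquad f(s)=\frac{\vol W(g_{t,s})}{\vol W(h)} .
\]
The set $K_t$ is closed and convex, and $f$ vanishes outside it.

If $k$ is the support function of a symmetric convex set $C$, then $W(g+k)\supseteq W(g)+C$ and $W(g-k)=\{y:y+C\subseteq W(g)\}$. By Lemma~\ref{aux}(a), applied to one coordinate of $s$ at a time, $\int f\,d\gamma\ge f(0)=1$. Minkowski's first inequality \cite[Section~7.2]{Sch} states that $\sum_F|F|k(n_F)\ge d\,(\vol W(h))^{1-1/d}(\vol C)^{1/d}$. Taking $C=W(g_{t,s})$ gives, wherever $f(s)>0$,
\[
f(s)^{1/d}\le1+\delta^{-1}\sum_{j\in J}t_js_j\pi_j\le\exp\Big(\delta^{-1}\sum_{j\in J}t_js_j\pi_j\Big).
\]
Since $\sum_{j\in J}\pi_j^2\le2/m$, we get $\int f^2d\gamma\le e^{4d}$. The Cauchy--Schwarz inequality yields $\gamma(K_t)\ge e^{-4d}$.

Let $z(t)$ be the mean of $\gamma$ conditioned on $K_t$. By Lemma~\ref{aux}(b), $\|z(t)\|_2^2\le8d$. The function $\min_{h(x)=1}g_{t,s}(x)$ is continuous in $(t,s)$, concave in $s$, and equal to $1$ at $s=0$. For fixed $t$ its zero set is therefore a null set, and $z$ is continuous by dominated convergence. Brouwer's theorem gives $t$ with
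\[
t_j=\frac{16\delta}{16\delta\vee z_j(t)}\qquad\text{for all }j\in J.
\]
Write $z=z(t)$. Then $t_jz_j\le16\delta$ for all $j$. Moreover, $t_j=1$ unless $z_j>16\delta$, which happens for at most $m/32$ indices.

Every $s$ in the symmetric convex set $\Lambda=\{s:z\pm s\in K_t\}$ satisfies
\[
\Big|\sum_{j\in J}t_js_jh_j\Big|\le\delta h+\sum_{j\in J}t_jz_jh_j\le17\delta h .
\]
By Lemma~\ref{aux}(b), $\gamma(\sqrt2\Lambda)\ge e^{-8d}\ge e^{-|J|/32}$. By Lemma~\ref{aux}(c), the set $4\sqrt2\Lambda$ contains some $s\in\{-1,0,1\}^J$ with at least $m/8$ non-zero entries. After replacing $s$ by $-s$ if necessary, $t_js_j=-1$ for at least $3m/64$ indices. So \eqref{step} holds with $u_j=1+t_js_j$ for $j\in J$ and $u_j=1$ otherwise.

Now let $\ell\in\cL_d$ and $N=\lceil Cd/\eps^2\rceil$ with $C$ large. By Theorem~\ref{main}(a) we may start from an arbitrarily accurate approximation with finitely many rows. Apply \eqref{step} as long as more than $N$ rows remain. The number of rows decreases geometrically, so the relative errors of the steps add up to $O(\sqrt{d/N})$. In particular, the sum remains a norm. Finally, divide each column of coefficients by its sum, to restore the margins. By monotonicity and homogeneity this changes the function by a factor $1+O(\sqrt{d/N})$.
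\end{proof}

\begin{corollary}\label{phases}
\begin{enumerate}
\item[(a)] For each $a>0$ there is $c_a>0$ such that $c_ad/\eps^2\le N(d,\eps)\le Cd/\eps^2$ for all large $d$ and all $\eps$ with $d^{-a}\le\eps\le c_a$.
\item[(b)] If $\eps\to0$ and $\log(1/\eps)=o(d)$, then $N(d,\eps)=d\,\eps^{-2+o(1)}$.
\item[(c)] If $\log(1/\eps)/(d\log d)\to\infty$, then $N(d,\eps)\le\eps^{-1+o(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), combine Theorems~\ref{lower} and~\ref{upper}. In (a) take a fixed $\kappa>2a$. In (b) take $\kappa=\lceil\eta\log(1/\eps)\rceil$ with an arbitrarily small fixed $\eta>0$. Part (c) follows from Theorem~\ref{main}(a).
\end{proof}

\begin{remark}
In the range of Corollary~\ref{phases}(a), Lemma~\ref{network} gives networks with one hidden layer and $O(d^2/\eps^2)$ weights. By Theorem~\ref{lower}(c), no DAG saves more than a factor of order $\log d$ in the worst case. We have not determined whether this factor can be saved. Nor have we found the order of $N(d,\eps)$ in the window where $\log(1/\eps)$ lies between the orders $d$ and $d\log d$.
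\end{remark}

\appendix
\section{Auxiliary lemma}

The following facts are known. The argument for (b) is that of Milman and Pajor \cite{MP}, and (c) is a partial colouring lemma as in Giannopoulos \cite{Gia}. We include the short proofs. Here $\gamma$ is the standard Gaussian measure on $\R^n$.

\begin{lemma}\label{aux}
\begin{enumerate}
\item[(a)] Let $K\subset\R^d$ be a polytope, and let $C$ be a symmetric compact convex set. Then $\vol(K+C)+\vol\{y:y+C\subseteq K\}\ge2\vol K$.
\item[(b)] Let $K\subseteq\R^n$ be closed and convex with $\gamma(K)>0$, and let $z$ be the mean of $\gamma$ conditioned on $K$. Then $\|z\|_2^2\le-2\log\gamma(K)$, and $\Lambda=\{s:z\pm s\in K\}$ satisfies $\gamma(\sqrt2\Lambda)\ge\gamma(K)^2$.
\item[(c)] Let $M\subseteq\R^n$ be closed, convex and symmetric with $\gamma(M)\ge e^{-n/32}$. Then $4M$ contains a point of $\{-1,0,1\}^n$ with at least $n/4$ non-zero entries.
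\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\vol K>0$. For each facet $F$ of $K$, let $c_F\in C$ maximize $\langle\cdot,n_F\rangle$, and put $I=\sum_F|F|\langle c_F,n_F\rangle$. The polynomial $t\mapsto\vol(K+tC)$ has non-negative coefficients, and its linear coefficient is $I$ \cite[Section~5.1]{Sch}. So $\vol(K+C)\ge\vol K+I$. If $y\in K$ and $y+C\not\subseteq K$, take the largest $t<1$ with $y+tC\subseteq K$. Then $y+tc_F\in F$ for some facet $F$. All such $y$ are thus covered by the prisms $F-[0,1]c_F$, whose volumes add up to $I$.

(b) By Jensen's inequality, $e^{\|z\|_2^2}\le\gamma(K)^{-1}\int e^{\langle z,s\rangle}\gamma(ds)=e^{\|z\|_2^2/2}/\gamma(K)$. This is the first claim. The function $\varphi(u)=\gamma\{v:(u\pm v)/\sqrt2\in K\}$ is log-concave by Pr\'ekopa's theorem. By rotation invariance, $\int\varphi\,d\gamma=\gamma(K)^2$, and the probability measure $\varphi\,d\gamma/\gamma(K)^2$ has mean $\sqrt2z$. Two applications of Jensen's inequality give
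\[
\log\gamma(\sqrt2\Lambda)=\log\varphi(\sqrt2z)\ge\gamma(K)^{-2}\int\varphi\log\varphi\,d\gamma\ge\log\gamma(K)^2 .
\]

(c) By symmetry, $\gamma(M+\xi/4)\ge e^{-n/32}\gamma(M)$ for every $\xi\in\{-1,1\}^n$. So some point lies in at least $2^ne^{-n/16}$ of these translates. A Hamming ball of radius $n/4$ has at most $2^ne^{-n/8}$ elements. Hence two of the corresponding vectors $\xi,\xi'$ differ in more than $n/4$ places, and $(\xi-\xi')/2\in4M$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AD} C. Aistleitner and J. Dick. Low-discrepancy point sets for non-uniform measures. \emph{Acta Arith.} 163, 2014.
\bibitem{AKLT} C. Am\'endola, C. Kl\"uppelberg, S. Lauritzen and N. M. Tran. Conditional independence in max-linear Bayesian networks. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{And} A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. P. Woodruff and Q. Zhang. On sketching quadratic forms. \emph{Proc. ITCS}, 2016.
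\bibitem{AS} S. Asenova and J. Segers. Max-linear graphical models with heavy-tailed factors on trees of transitive tournaments. arXiv:2209.14938.
\bibitem{BGL} R. Blei, F. Gao and W. V. Li. Metric entropy of high dimensional distributions. \emph{Proc. Amer. Math. Soc.} 135, 2007.
\bibitem{BB} A. Boulin and A. B\"ucher. Structured linear factor models for tail dependence. arXiv:2507.16340.
\bibitem{BLM} J. Bourgain, J. Lindenstrauss and V. Milman. Approximation of zonoids by zonotopes. \emph{Acta Math.} 162, 1989.
\bibitem{Bro} E. M. Bronshtein. $\eps$-entropy of convex sets and functions. \emph{Siberian Math. J.} 17, 1976.
\bibitem{CKST} C. Carlson, A. Kolla, N. Srivastava and L. Trevisan. Optimal lower bounds for sketching graph cuts. \emph{Proc. SODA}, 2019.
\bibitem{DTU} D. D\~ung, V. Temlyakov and T. Ullrich. \emph{Hyperbolic Cross Approximation}. Birkh\"auser, 2018.
\bibitem{FMN} A.-L. Foug\`eres, C. Mercadier and J. P. Nolan. Dense classes of multivariate extreme value distributions. \emph{J. Multivariate Anal.} 116, 2013.
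\bibitem{Gia} A. Giannopoulos. On some vector balancing problems. \emph{Studia Math.} 122, 1997.
\bibitem{GK} N. Gissibl and C. Kl\"uppelberg. Max-linear models on directed acyclic graphs. \emph{Bernoulli} 24, 2018. arXiv:1512.07522.
\bibitem{GKL} N. Gissibl, C. Kl\"uppelberg and S. Lauritzen. Identifiability and estimation of recursive max-linear models. \emph{Scand. J. Stat.} 48, 2021.
\bibitem{GS} G. Gudendorf and J. Segers. Nonparametric estimation of multivariate extreme-value copulas. \emph{J. Statist. Plann. Inference} 142, 2012.
\bibitem{dHF} L. de Haan and A. Ferreira. \emph{Extreme Value Theory: An Introduction}. Springer, 2006.
\bibitem{JLLS} A. Jambulapati, J. R. Lee, Y. P. Liu and A. Sidford. Sparsifying sums of norms. \emph{Proc. FOCS}, 2023.
\bibitem{KDK} M. Krali, A. C. Davison and C. Kl\"uppelberg. Heavy-tailed max-linear structural equation models in networks with hidden nodes. arXiv:2306.15356.
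\bibitem{Mat} J. Matou\v sek. Improved upper bounds for approximation by zonotopes. \emph{Acta Math.} 177, 1996.
\bibitem{MP} V. D. Milman and A. Pajor. Entropy and asymptotic geometry of non-symmetric convex bodies. \emph{Adv. Math.} 152, 2000.
\bibitem{Mol} I. Molchanov. Convex geometry of max-stable distributions. \emph{Extremes} 11, 2008.
\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{RR} V. Reis and T. Rothvoss. Linear-size $\ell_1$ sparsifiers. Preprint, 2026 (cited from memory, for credit only).
\bibitem{Ric} H. Richter. Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. \emph{Bl\"atter der DGVM} 3, 1957.
\bibitem{Sch} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd edition. Cambridge University Press, 2014.
\bibitem{Sie} J. W. Siegel. Optimal approximation of zonoids and uniform approximation by shallow neural networks. arXiv:2307.15285.
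\bibitem{Tran} N. M. Tran. The tropical geometry of causal inference for extremes. arXiv:2207.10227.
\end{thebibliography}

\end{document}
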